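\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\newenvironment{pf}{\noindent\emph{Proof:}}{\hfill$\square$\medskip}

\title{Commensurability of hyperbolic manifolds with boundary\\
beyond quasi-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\geqslant 3$ and let $N_1,N_2$ be complete finite-volume hyperbolic
$n$-manifolds with non-empty geodesic boundary. We prove that a
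homeomorphism between their limit sets whose graph has zero
$(n-1)$-dimensional Hausdorff measure is a M\"obius map, and that its
existence makes $N_1$ and $N_2$ commensurable. This applies to boundary
values of quasi-isometries, to homeomorphisms that are H\"older with a
large enough exponent and, in the compact case, to boundary values of
sublinear biLipschitz equivalences.

We also obtain commensurability of the groups when the boundary is not
geodesic, under a topological condition on the limit set, and in variable
curvature $\leqslant -1$ when the volume entropy is less than $n-1$.
\end{abstract}

\noindent
A quasi-isometry between negatively curved spaces leaves a trace at
infinity, and rigidity theorems are usually proved by showing that this
trace is conformal. Building on work of Schwartz~\cite{Sch},
Frigerio~\cite{Fri} proved in this way that two finite-volume hyperbolic
$n$-manifolds with non-empty geodesic boundary and quasi-isometric
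fundamental groups are commensurable, provided that $n\geqslant4$, or that
$n=3$ and the boundaries are compact.

The limit sets of these manifolds are \emph{Schottky sets}, that is,
complements in a sphere of at least three disjoint round open balls.
Bonk, Kleiner and Merenkov~\cite{BKM} later showed that quasisymmetric
maps between Schottky sets of measure zero are M\"obius. For $n=3$,
roundness can be recovered by planar uniformization~\cite{Bon}, and there
is now a detailed theory~\cite{Hai,HLe,HLu}. In particular, Ha\"issinsky
and Luo~\cite{HLu} prove that a homeomorphism between geometrically finite
planar limit sets homeomorphic to Schottky sets conjugates finite-index
subgroups as soon as it is quasisymmetric on certain subsets that are
quotients of carpets. In these results, maps between carpets are assumed
to be quasisymmetric, and for $n\geqslant4$ the complementary balls are
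assumed to be round.

In this paper we remove both assumptions. Quasisymmetry is replaced by the
condition that the graph of the map has zero $(n-1)$-dimensional measure.
This is new, to our knowledge, even for compact $3$-manifolds with geodesic
boundary. One consequence is that any finitely generated group which is
sublinearly biLipschitz equivalent to the fundamental group of a compact
hyperbolic manifold with non-empty geodesic boundary is virtually
isomorphic to it. Cornulier~\cite{Cor} asked whether two hyperbolic groups
can be equivalent in this sense without being quasi-isometric; we find
that this cannot happen if one of them is in our class. Roundness is
replaced by a topological condition, which gives quasi-isometric rigidity
for groups whose limit set is not even homeomorphic to a Schottky set.

We never differentiate a boundary map. Instead, we measure a function on
the limit set by its oscillations on the boundaries of the complementary
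balls. This is a dual form of Schramm's transboundary extremal
length~\cite{Schr} and of Bonk's carpet modulus~\cite{Bon} (see
also~\cite{Nta}), and the device of ignoring boundedly many balls comes
from~\cite{Bon}. The resulting estimates show that all the maps under
consideration come from quasi-isometries with uniform constants. We then
get discreteness by playing a dimension bound against a theorem of Yang.
That idea is due to Repov\v{s} and \v{S}\v{c}epin~\cite{RS}, and was used
by Mj~\cite{Mj} for uniform groups of pattern-preserving quasi-isometries.
The recently announced proof of the Hilbert--Smith conjecture~\cite{OAI}
is not used.

\section{Preliminaries and statements}\label{prel:sec}

Throughout, $n\geqslant3$ and $m=n-1$. Finitely generated groups carry
left-invariant word metrics. An \emph{$L$-quasi-isometry} is a map $\phi$
with $L^{-1}d(x,y)-L\leqslant d(\phi x,\phi y)\leqslant Ld(x,y)+L$ which has
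a \emph{pseudo-inverse} satisfying the same inequalities, both composites
moving points by at most $L$. We denote by ${\rm QIsom}(\Gamma)$ the group
of self-quasi-isometries of $\Gamma$ modulo bounded distance. Two groups
are \emph{virtually isomorphic} if, after division by finite normal
subgroups, they have isomorphic subgroups of finite index.

\paragraph{Thin maps}
A continuous map $f:Y\to Y'$ between compact metric spaces is \emph{thin}
if its graph has zero $m$-dimensional Hausdorff measure in $Y\times Y'$.
The inverse of a thin homeomorphism is thin. Thinness survives
postcomposition with Lipschitz maps and precomposition with biLipschitz
homeomorphisms. If $f$ is $\alpha$-H\"older with $\alpha\leqslant1$, its
graph is an $\alpha$-H\"older image of $Y$, so $f$ is thin whenever
$\dim_H Y<\alpha m$.

\paragraph{Sublinear equivalences}
A map $\phi:G\to G'$ between finitely generated groups is a
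\emph{sublinear biLipschitz equivalence} (SBE) if there are
$L\geqslant 1$ and a non-decreasing function $\kappa(r)=o(r)$ such that
\[
L^{-1}d(x,y)-\kappa(r)\leqslant d(\phi x,\phi y)\leqslant Ld(x,y)+\kappa(r),
\qquad r=d(1,x)+d(1,y),
\]
and $d(z,\phi(G))\leqslant\kappa(d(1,z))$ for all $z\in G'$.
Quasi-isometries correspond to bounded $\kappa$. We use the following facts
from~\cite{Cor}. SBEs can be composed, and inverted up to sublinear error.
If one of $G,G'$ is hyperbolic then so is the other, and $\phi$ extends
continuously to a homeomorphism of the Gromov boundaries, which is
unchanged by sublinear perturbations of $\phi$.

\paragraph{Manifolds with geodesic boundary}
Hyperbolic manifolds are assumed connected, complete and of finite volume.
Two of them are \emph{commensurable} if they have isometric finite covers.
If $N$ has non-empty geodesic boundary, its universal cover
$\widetilde N\subset\matH^n$ is bounded by infinitely many disjoint
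hyperplanes, the group $\pi_1(N)$ is geometrically finite, and
$\widetilde N$ is the convex hull of its limit set. Cusps of rank one occur
only when $n=3$ and $\partial N$ is non-compact
(see~\cite[Section 2]{Fri}).

\begin{teo}\label{geod:teo}
Let $N_1,N_2$ be hyperbolic $n$-manifolds with non-empty geodesic boundary
and limit sets $\Lambda_1,\Lambda_2$. Every thin homeomorphism
$\Lambda_1\to\Lambda_2$ is the restriction of a M\"obius transformation.
If there is one, then $N_1$ and $N_2$ are commensurable.
\end{teo}

\begin{cor}\label{geod:cor}
Such manifolds are commensurable in each of the following cases:
\begin{enumerate}
\item their fundamental groups are quasi-isometric, and either
$n\geqslant4$ or both boundaries are compact;
\item some homeomorphism $\Lambda_1\to\Lambda_2$ is H\"older with exponent
greater than $\dim_H\Lambda_1/(n-1)$;
\item they are compact and there is an SBE between their fundamental
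groups.
\end{enumerate}
\end{cor}

The first case is the main theorem of~\cite{Fri}, which we do not use. In
the second case the threshold is less than $1$, and nothing is required of
the inverse map.

\paragraph{Admissible groups}
A \emph{perforated sphere} is a compact subset of $S^m$ whose complement
has infinitely many components $U_i$, called \emph{holes}, such that:
\begin{itemize}
\item[(P1)] $(\overline U_i,U_i)$ is homeomorphic to the pair formed by
the closed $m$-ball and its interior;
\item[(P2)] $\diam U_i\to0$;
\item[(P3)] for $i\neq j$, the set $\overline U_i\cap\overline U_j$ has at
most one point, or has topological dimension at most $m-3$.
\end{itemize}
The sets $T_i=\overline U_i\setminus U_i$ are the \emph{peripheral
spheres}.

Let $\Gamma$ be a discrete group of isometries of a proper CAT$(-1)$ space
$X$, acting faithfully on $\Lambda=\partial X$. Fix $o\in X$, put
$|g|=d(o,go)$, and let $\delta$ be the critical exponent of the series
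$\sum_g e^{-s|g|}$. We call $\Gamma$ \emph{$n$-admissible} in either of the
following cases:
\begin{itemize}
\item[(a)] $\Gamma<{\rm Isom}(\matH^n)$ is geometrically finite, its limit
set $\Lambda$ is a perforated sphere, and $X$ is the convex hull of
$\Lambda$;
\item[(b)] $X/\Gamma$ is compact, $\Lambda$ is homeomorphic to a perforated
sphere in $S^m$, and $\delta<m$.
\end{itemize}
In case (a) we have $\delta=\dim_H\Lambda<m$ by~\cite{Sul,Tu1}. The groups
in Theorem~\ref{geod:teo} are $n$-admissible.

For distinct $x,y\in\overline\Gamma=\Gamma\cup\Lambda$ we set
$\varrho(x,y)=e^{-(x|y)_o}$, where $g\in\Gamma$ stands for $go$ in the
Gromov product. By~\cite[Section 5]{NS} this is a metric. It makes
$\overline\Gamma$ compact, and $\Gamma$ acts by biLipschitz maps. In case
(a), its restriction to $\Lambda$ is biLipschitz equivalent to the
spherical metric. A homeomorphism $\Lambda_1\to\Lambda_2$ is the
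\emph{boundary value} of a map $\Gamma_1\to\Gamma_2$ if together they
define a continuous map $\overline\Gamma_1\to\overline\Gamma_2$. Here is
our main result.

\begin{teo}\label{main:teo}
Let $\Gamma_1,\Gamma_2$ be $n$-admissible. For a homeomorphism
$f:\Lambda_1\to\Lambda_2$ the following are equivalent:
\begin{enumerate}
\item $f$ is thin;
\item $f$ is the boundary value of a quasi-isometry $\Gamma_1\to\Gamma_2$;
\item $f$ conjugates a finite-index subgroup of $\Gamma_1$ to a
finite-index subgroup of $\Gamma_2$.
\end{enumerate}
Moreover, the thin homeomorphisms of $\Lambda_1$ onto itself form a group
in which $\Gamma_1$ has finite index.
\end{teo}

\paragraph{Quasi-isometric and sublinear rigidity}
In the next two statements nothing is assumed about the finitely generated
group $G$.

\begin{teo}\label{qi:teo}
Let $\Gamma$ be $n$-admissible, without cusps of rank one. Then $\Gamma$
has finite index in ${\rm QIsom}(\Gamma)$, and every group $G$
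quasi-isometric to $\Gamma$ is virtually isomorphic to $\Gamma$.
\end{teo}

\begin{teo}\label{sbe:teo}
Let $\Gamma$ be $n$-admissible, with $X/\Gamma$ compact. If there is an SBE
$G\to\Gamma$, then $G$ is virtually isomorphic to $\Gamma$.
\end{teo}

\paragraph{Examples}
Section~\ref{ex:sec} contains the proofs of the following results.

\begin{prop}\label{var:prop}
Let $N$ be a compact connected Riemannian $n$-manifold with non-empty
totally geodesic boundary and sectional curvature $\leqslant-1$. If the
volume entropy of $\widetilde N$ is less than $n-1$, then $\pi_1(N)$ is
$n$-admissible.
\end{prop}

\begin{prop}\label{cell:prop}
The reflections in all but two adjacent facets of the right-angled
$120$-cell in $\matH^4$ generate a convex cocompact $4$-admissible group
whose limit set is not homeomorphic to any Schottky set.
\end{prop}

Some condition on $f$ is needed in Theorem~\ref{geod:teo}, because the
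limit sets of compact hyperbolic $3$-manifolds with non-empty geodesic
boundary are all homeomorphic~\cite{Why}. Rank-one cusps must be excluded
from Theorem~\ref{qi:teo} by~\cite[Section 5]{Fri}, although they are
allowed in Theorems~\ref{geod:teo} and~\ref{main:teo}. We do not know
whether the exponent $n-1$ in the definition of thinness is optimal, or
whether the rigidity statements hold in variable curvature without the
entropy bound when $n\geqslant4$.

\section{Limit sets of admissible groups}\label{lim:sec}

In this section $\Gamma$ is $n$-admissible, and we identify $\Lambda$ with
a perforated sphere.

\paragraph{Peripheral spheres}
The first assertion below is classical for Sierpi\'nski carpets and
Schottky sets.

\begin{lemma}\label{top:lemma}
\emph{(1)} A homeomorphism between perforated spheres in $S^m$ sends
peripheral spheres to peripheral spheres.
\emph{(2)} A finite union of closed holes having a common point does not
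separate $S^m$.
\end{lemma}
\begin{pf}
(1) Let $Z$ be a perforated sphere. We show that the peripheral spheres are
exactly the embedded $(m-1)$-spheres $\Sigma\subset Z$ with
$Z\setminus\Sigma$ connected. If $Z\setminus\Sigma$ is connected, one of
the two Jordan--Brouwer domains of $\Sigma$ misses $Z$, so it is a hole.
Conversely, suppose that $Z\setminus T_i$ is the disjoint union of two
non-empty relatively closed sets. For $j\neq i$ the set $T_j\setminus T_i$
is non-empty and connected by (P3), so it lies in one of them, to which we
add $U_j$. By (P2) we get a partition of $S^m\setminus\overline U_i$ into
two non-empty relatively closed sets. But a closed ball does not separate
$S^m$.

(2) If $m=2$ the union is a wedge of discs. If $m\geqslant3$, each closed
hole meets the union of the others in dimension at most $m-3$. In both
cases the \v{C}ech group $\check H^{m-1}$ of the union vanishes, in the
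second by Mayer--Vietoris and induction. Now apply Alexander duality.
\end{pf}

Recall that $\Gamma$ acts minimally on $\Lambda$ and has the
\emph{convergence property}: if $g_j\to\xi\in\Lambda$ and
$g_j^{-1}\to\xi'$, then the maps $g_j$ tend to $\xi$ locally uniformly on
$\Lambda\setminus\{\xi'\}$. By a \emph{pair} we mean an ordered pair of
disjoint peripheral spheres.

\begin{lemma}\label{pair:lemma}
\emph{(1)} Every non-empty open subset of $\Lambda$ contains a peripheral
sphere, and any finite family of peripheral spheres is disjoint from some
other one.
\emph{(2)} If $(T,T')$ is a pair and $g_j\to\xi\in\Lambda$, then along a
subsequence $g_jT$ and $g_jT'$ have Hausdorff limits whose intersection is
$\{\xi\}$. In particular, pairs have finite stabilizers in $\Gamma$.
\end{lemma}
\begin{pf}
The points at which the sequence $(T_i)$ accumulates form a non-empty
closed invariant set, hence all of $\Lambda$. By (P3), finitely many $T_i$
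do not cover $\Lambda$. This gives (1). For (2), assume
$g_j^{-1}\to\xi'$. One of $T,T'$ misses $\xi'$, and its images tend to
$\{\xi\}$. The other contains a point different from $\xi'$, so its limit
contains $\xi$.
\end{pf}

\paragraph{Cusps}
In case (a) we use the following standard facts~\cite{Bow}. There is an
invariant family of disjoint open horoballs, centred at the parabolic
points, missing $\Gamma o$ and falling into finitely many orbits, whose
complement in $X$ is cocompact. Put a parabolic point $p$ at $\infty$ in
the upper half-space, with horoball $\matR^m\times(1,\infty)$. Its
stabilizer $\Gamma_p$ is a virtually Abelian group of Euclidean isometries,
and acts cocompactly on a closed metric neighbourhood $V\subset\matR^m$ of
an affine subspace, with $\Lambda\setminus\{p\}\subset V$. Thus
$X\subset V\times(0,\infty)$.

\begin{lemma}\label{cusp:lemma}
At most two peripheral spheres contain $p$, and each of them is invariant
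under a subgroup of index at most $2$ in $\Gamma_p$. The other peripheral
spheres have uniformly bounded Euclidean diameter.
\end{lemma}
\begin{pf}
By (P2), a compact subset of $\matR^m$ meets only finitely many closed
holes of Euclidean diameter $\geqslant1$. All closed holes meet $V$, so
those of diameter $\geqslant1$ fall into finitely many $\Gamma_p$-orbits.
This proves the last assertion.

Suppose that an unbounded hole $U$ lies in $V$. Its translates are locally
finite, so its stabilizer in $\Gamma_p$ acts cocompactly on
$\overline U\setminus\{p\}$, which is homeomorphic to a closed half-space.
Dividing by a torsion-free subgroup of finite index, we get a compact
$m$-manifold $M$ for which $\partial M\hookrightarrow M$ is a homotopy
equivalence. This is absurd, since the mod $2$ fundamental class of
$\partial M$ dies in $M$. Hence every unbounded hole contains one of the at
most two components of $\matR^m\setminus V$.
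\end{pf}

\paragraph{Shadows}
For $g\in\Gamma$ and $\eps>0$ we set
$S_\eps(g)=\{\xi\in\Lambda:\varrho(g^{-1},g^{-1}\xi)\geqslant\eps\}$.
Since $\varrho(g,\xi)\,\varrho(g^{-1},g^{-1}\xi)=e^{-|g|}$ and $\delta<m$,
we have
\begin{equation}\label{sum:eq}
\diam S_\eps(g)\leqslant 2e^{-|g|}/\eps,\qquad
\sum_{g\in\Gamma}(\diam S_\eps(g))^m<\infty.
\end{equation}
A ray from $o$ to a non-parabolic point $\xi$ returns to a fixed
neighbourhood of $\Gamma o$ at arbitrarily large times. So there is
$\eps_0>0$ such that every such $\xi$ lies in $S(g):=S_{\eps_0}(g)$ for
infinitely many $g$. Taking a subsequence of the inverses of these
elements, we find $h_j\in\Gamma$ and $a,b\in\Lambda$ with
\begin{equation}\label{con:eq}
\varrho(a,b)\geqslant\eps_0,\qquad h_j\xi\to a,\qquad
h_j\to b\ \text{ locally uniformly on }\Lambda\setminus\{\xi\}.
\end{equation}
There are only countably many parabolic points. We will combine this with
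the \emph{Borel--Cantelli principle}: if $\sum_j(\diam A_j)^m<\infty$, the
points lying in infinitely many $A_j$ form a set of zero $m$-dimensional
measure.

The next lemma adapts an argument of Kapovich and Kleiner~\cite{KK}.

\begin{lemma}\label{norm:lemma}
There is $\eps_1>0$ such that for every peripheral sphere $T$ and every
$z\in\overline\Gamma\setminus T$ some $g\in\Gamma$ satisfies
$\diam gT\geqslant\eps_1$ and $\varrho(gz,gT)\geqslant\eps_1$.
\end{lemma}
\begin{pf}
View $z$ as a point of $\Gamma o\cup\Lambda$. The union of the geodesics
with both ends in $T$ is closed and uniformly quasiconvex. Let $x$ be a
point of it nearest to $z$ (minimizing a Busemann function if
$z\in\Lambda$). Then $(z|t)_x\leqslant C$ for all $t\in T$, with $C$
universal. If $d(gx,o)\leqslant R$, then $g$ has the required properties
with $\eps_1=e^{-C-R}$. So we only have to bound $d(x,\Gamma o)$.

This is clear unless $x$ lies in one of the horoballs. In that case we may
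assume that its centre $p$ is one of finitely many points, and it suffices
to bound the height of $x$ in the coordinates above. If $p\notin T$, a bound
is given by Lemma~\ref{cusp:lemma}. If $p\in T$, then
$z\in V\times[0,1]$, and by the same lemma some $t\in T\setminus\{p\}$ is at
bounded Euclidean distance from $z$. The geodesic from $z$ to $t$ has
bounded height and passes boundedly close to $x$.
\end{pf}

\begin{lemma}\label{count:lemma}
We have $\sum_i(\diam T_i)^m<\infty$. There is $k$ such that each point of
$\Lambda$ lies on at most $k$ peripheral spheres.
\end{lemma}
\begin{pf}
Lemma~\ref{norm:lemma} with $z=1$ gives $g_i$ such that
$T_i\subset S_{\eps_1}(g_i^{-1})$ and $\diam g_iT_i\geqslant\eps_1$. By (P2)
the map $i\mapsto g_i$ is boundedly finite-to-one, so the first claim
follows from~\eqref{sum:eq}. If $\xi$ is not parabolic and $\xi\in T$,
then~\eqref{con:eq} gives $\diam h_jT\geqslant\eps_0/2$ for large $j$. So
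the number of spheres through $\xi$ is at most the number of spheres of
diameter $\geqslant\eps_0/2$. For parabolic points use
Lemma~\ref{cusp:lemma}.
\end{pf}

\paragraph{Boundary values of quasi-isometries}
Give length $(1+r)^{-2}$ to each edge of the Cayley graph at distance $r$
from $1$. The completion $\widehat\Gamma$ of $\Gamma$ in the resulting
metric is compact. An $L$-quasi-isometry sending $1$ to $1$ extends to a
Lipschitz map of the completions, with constant depending only on $L$,
which is a homeomorphism at infinity. Floyd's theorem says that the
identity of $\Gamma$ extends to a continuous surjection
$\pi:\widehat\Gamma\to\overline\Gamma$, which is injective if there are no
cusps of rank one (see~\cite{Flo}, and~\cite{Tu2,GP} for the present
generality). So, in the absence of such cusps, every quasi-isometry has a
homeomorphism as its boundary value.

Let $\Gamma_1,\Gamma_2$ be $n$-admissible, with arbitrary cusps. We denote
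by $\calE_L$ the set of $L$-quasi-isometries $\phi:\Gamma_1\to\Gamma_2$ with
$\phi(1)=1$ that have a homeomorphism as boundary value. We regard them as
maps $\overline\Gamma_1\to\overline\Gamma_2$. Sequences at bounded word
distance have the same limits at infinity, so a pseudo-inverse of $\phi$
has the inverse boundary value.

\begin{lemma}\label{equi:lemma}
The family $\calE_L$ is equicontinuous. There is a constant $C_L$ such that
the boundary value $f$ of any $\phi\in\calE_L$ satisfies
\begin{equation}\label{unif:eq}
\sum_{g\in\Gamma_1}\big(\diam f(S(g))\big)^m\leqslant C_L.
\end{equation}
Every map $f:\Lambda_1\to\Lambda_2$ which is continuous and
satisfies~\eqref{unif:eq} is thin.
\end{lemma}
\begin{pf}
Given $\phi_j\in\calE_L$, the extensions $\widehat\phi_j$ to
$\widehat\Gamma_1$ have a uniformly convergent subsequence. Since
$\phi_j\circ\pi_1=\pi_2\circ\widehat\phi_j$ and $\pi_1$ is onto, the
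corresponding $\phi_j$ converge uniformly. So $\calE_L$ is precompact, hence
equicontinuous.

We claim that there is $\eps>0$ such that
$\varrho(\phi x,\phi\xi)\geqslant\eps$ whenever $\phi\in\calE_L$,
$x\in\Gamma_1$, $\xi\in\Lambda_1$ and $\varrho(x,\xi)\geqslant\eps_0$.
Otherwise take $\phi_j,x_j,\xi_j$ with
$\varrho(\phi_jx_j,\phi_j\xi_j)\to0$, and pseudo-inverses $\psi_j$ fixing
$1$, with uniform constants. The $\psi_j$ are equicontinuous, so
$\varrho(\psi_j\phi_jx_j,\xi_j)\to0$. As $\psi_j\phi_jx_j$ is at bounded
word distance from $x_j$, we get $\varrho(x_j,\xi_j)\to0$, a contradiction.

The map $x\mapsto\phi(g)^{-1}\phi(gx)$ belongs to $\calE_L$. It sends
$g^{-1}$ to $\phi(g)^{-1}$, and $g^{-1}\xi$ to $\phi(g)^{-1}f(\xi)$. The
claim therefore gives $f(S(g))\subset S_\eps(\phi(g))$. The fibres of $\phi$
have cardinality bounded in terms of $L$, so~\eqref{unif:eq} follows
from~\eqref{sum:eq}. Finally, all but countably many points of the graph of
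$f$ lie in infinitely many of the sets $S(g)\times f(S(g))$, and the
Borel--Cantelli principle applies.
\end{pf}

\section{Thin homeomorphisms}\label{thin:sec}

For a continuous function $u:\Lambda\to\matR$ and $\xi\in\Lambda$ we define
\[
E_\xi(u)=\sum_{i\,:\ \xi\notin T_i}\osc(u,T_i)^m,
\]
where $\osc(u,T)$ is the diameter of $u(T)$. By Lemma~\ref{top:lemma}, this
quantity is invariant under all homeomorphisms. We bound it from below for
thin functions and from above for suitable Lipschitz functions.

\paragraph{Separating two spheres costs energy}
The following is a length--volume inequality in which all the volume is
carried by the holes.

\begin{prop}\label{low:prop}
For every pair $(T,T')$ there is $c>0$ such that $E_\xi(u)\geqslant c$ for
all $\xi\in\Lambda$ and all thin $u:\Lambda\to[0,1]$ with $u|_T=0$ and
$u|_{T'}=1$.
\end{prop}
\begin{pf}
Suppose that $E_{\xi_j}(u_j)\to0$ for such functions $u_j$. Let $\calA_j$ be
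the set of indices of the peripheral spheres through $\xi_j$, other than
$T$ and $T'$. It has at most $k$ elements. Passing to a subsequence, we may
write $\calA_j=\calA\sqcup\calB_j$, where each index lies in only finitely
many $\calB_j$.

By Lemma~\ref{top:lemma}, the complement of
$\bigcup_{i\in\calA}\overline U_i$ is connected. It contains the holes
$U,U'$ bounded by $T,T'$. Thickening a smooth arc, we find in it an embedded
cube $B=[0,1]\times[-1,1]^{m-1}$, with coordinates $x_1,\ldots,x_m$, whose
faces $x_1=0$ and $x_1=1$ lie in $U$ and $U'$ respectively.

Extend $x_2,\ldots,x_m$ continuously to $S^m$, and choose Lipschitz
functions $v_l$ on $(\Lambda,\varrho)$ with $|v_l-x_l|\leqslant1/8$. We
extend $v_l$ over each closed hole by Tietze's theorem. If
$\osc(x_l,\overline U_i)\leqslant1/8$, which holds for all but finitely many
$i$, we take an extension with values in the interval $v_l(T_i)$. On the
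remaining holes we take one with $|v_l-x_l|\leqslant1/8$. By (P2) the result
is continuous on $S^m$, and $|v_l-x_l|\leqslant1/4$ everywhere. Put
\[
w_i=\prod_{l=2}^m\osc(v_l,\overline U_i).
\]
For all but finitely many $i$ we have $w_i\leqslant C(\diam T_i)^{m-1}$, so
$w\in\ell^{m/(m-1)}$ by Lemma~\ref{count:lemma}. Note that $w$ does not
depend on $j$.

Extend $u_j$ continuously to $S^m$ with $u_j(\overline U_i)=u_j(T_i)$ for all
$i$, and let $\Phi_j=(u_j,v_2,\ldots,v_m)$. Since $u_j=0$ on $U$ and $u_j=1$
on $U'$, the Poincar\'e--Miranda theorem shows that $\Phi_j(B)$ contains
$[0,1]\times[-1/2,1/2]^{m-1}$, which has volume $1$. The set
$\Phi_j(\Lambda)$ is a Lipschitz image of the graph of $u_j|_\Lambda$, so it
has volume zero. The set $\Phi_j(U_i)$ lies in a box of volume
$w_i\osc(u_j,T_i)$, and $U_i$ misses $B$ if $i\in\calA$. As $u_j$ is constant
on $T$ and on $T'$, H\"older's inequality gives
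\[
1\leqslant\sum_{i\notin\calA}w_i\osc(u_j,T_i)\leqslant
\sum_{i\in\calB_j}w_i+\|w\|_{m/(m-1)}\,E_{\xi_j}(u_j)^{1/m}.
\]
Both terms on the right tend to zero, a contradiction.
\end{pf}

\paragraph{Isolating a point costs little}

\begin{prop}\label{up:prop}
Let $T$ be a peripheral sphere, $\xi\in\Lambda\setminus T$ and $c>0$. There
is a Lipschitz function $u:\Lambda\to[0,1]$ which vanishes on $T$, equals
$1$ near $\xi$, and has $E_\xi(u)<c$.
\end{prop}
\begin{pf}
We first find Lipschitz functions $u_j:\Lambda\to[0,1]$, each equal to $1$
near $\xi$, such that $E_\xi(u_j)$ is bounded and every compact subset of
$\Lambda\setminus\{\xi\}$ is eventually contained in $u_j^{-1}(0)$.

If $\xi$ is not parabolic, take $h_j,a,b$ as in~\eqref{con:eq} and a
Lipschitz function $v:\Lambda\to[0,1]$ equal to $1$ near $a$ and to $0$ near
$b$. For large $j$ the functions $u_j=v\circ h_j$ work, because
$E_\xi(u_j)\leqslant\sum_i\osc(v,T_i)^m<\infty$.

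If $\xi$ is parabolic, put it at $\infty$ and let
$u_j(x)=\min\{1,\max\{0,\|x\|/j-1\}\}$. Consider the bounded peripheral
spheres that meet a Euclidean unit ball. The sum of the $m$-th powers of
their Euclidean diameters is bounded independently of the ball. Indeed,
after applying an element of $\Gamma_\xi$ they all lie in a fixed compact
set, by Lemma~\ref{cusp:lemma}, and there Lemma~\ref{count:lemma} applies.
Now $u_j$ is $1/j$-Lipschitz, and is constant outside a set covered by
$O(j^m)$ unit balls. Hence $E_\xi(u_j)$ is bounded.

Discarding finitely many terms, we may assume that all $u_j$ vanish on $T$.
The vectors $(\osc(u_j,T_i))_{i:\,\xi\notin T_i}$ are bounded in $\ell^m$
and tend to zero coordinatewise, hence weakly. By Mazur's lemma, some finite
convex combination of them has norm less than $c^{1/m}$. Oscillation is a
seminorm, so the same convex combination of the $u_j$ is as required.
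\end{pf}

\paragraph{Thin homeomorphisms have bounded choice}
Let $\Gamma_1,\Gamma_2$ be $n$-admissible and let $\calF$ be the set of thin
homeomorphisms $\Lambda_1\to\Lambda_2$. Note that
$\Gamma_2\,\calF\,\Gamma_1=\calF$, and that whatever we prove about $\calF$
also holds for the set of inverses.

\begin{lemma}\label{fin:lemma}
Let $v$ be a pair in $\Lambda_1$.
\begin{enumerate}
\item There is a finite set $F$ of pairs in $\Lambda_2$ such that
$f(v)\in\Gamma_2F$ for all $f\in\calF$.
\item For every pair $w$ in $\Lambda_2$ and every peripheral sphere $T''$ of
$\Lambda_1$, the set $\{f(T''):f\in\calF,\ f(v)=w\}$ is finite.
\end{enumerate}
\end{lemma}
\begin{pf}
We first observe the following.
\begin{itemize}
\item[$(*)$] If $(T,T')$ is a pair, there is no sequence $f_j\in\calF$ such
that $f_j(T)$ is a fixed sphere $T^*$ and $f_j(T')$ converges to a point
$\xi\notin T^*$.
\end{itemize}
Indeed, let $c$ be given by Proposition~\ref{low:prop} for $(T,T')$, and let
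$u$ be given by Proposition~\ref{up:prop} for $T^*,\xi,c$. For large $j$ the
thin function $u\circ f_j$ is $0$ on $T$ and $1$ on $T'$. But
$E_{f_j^{-1}(\xi)}(u\circ f_j)=E_\xi(u)<c$, a contradiction.

(1) Write $v=(T,T')$, and suppose that the pairs $f_j(v)$ lie in distinct
$\Gamma_2$-orbits. By Lemma~\ref{norm:lemma}, after composing with elements
of $\Gamma_2$ we may assume that $\diam f_j(T)\geqslant\eps_1$ and that
$f_j(T')$ has a point at distance $\geqslant\eps_1$ from $f_j(T)$. By (P2),
along a subsequence $f_j(T)$ is constant. The spheres $f_j(T')$ are then
distinct, so they subconverge to a point, contradicting $(*)$.

(2) Suppose first that $T''$ misses $T\cup T'$. If the set were infinite,
some sequence $f_j(T'')$ would converge to a point. This point misses one of
the two spheres of $w$, contradicting $(*)$ for $(T,T'')$ or $(T',T'')$. In
general, Lemma~\ref{pair:lemma} provides a pair $v'$ whose spheres miss
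$T\cup T'\cup T''$. By the first case $f(v')$ takes finitely many values, and
for each of them the first case applies again, with $v'$ in place of $v$.
\end{pf}

\paragraph{From thin homeomorphisms to quasi-isometries}
Fix $v$ and $F$ as in Lemma~\ref{fin:lemma}, and let
$\calF_0=\{f\in\calF:f(v)\in F\}$. Thus $\calF=\Gamma_2\calF_0$.

\begin{prop}\label{qi:prop}
There is $L$ such that every $f\in\calF_0$ is the boundary value of an
element of $\calE_L$.
\end{prop}
\begin{pf}
By Lemma~\ref{fin:lemma}(2), each pair in $\Lambda_1$ has only finitely many
images under $\calF_0$, and each pair in $\Lambda_2$ has only finitely many
preimages. For $g\in\Gamma_1$ choose $\phi(g)\in\Gamma_2$ such that
\[
f_g:=\phi(g)^{-1}\circ f\circ g\in\calF_0,
\]
with $\phi(1)=1$. All the finite sets below are independent of $f$ and $g$.

Let $x\in\Gamma_1$ and $h=\phi(g)^{-1}\phi(gx)$. Then
$f_g(xv)=hf_{gx}(v)\in hF$. If $x$ ranges over a finite set, so does
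$f_g(xv)$, and hence so does $h$, because pairs have finite stabilizers.
Conversely, if $h$ ranges over a finite set, so does $xv\in f_g^{-1}(hF)$,
and hence so does $x$.

Next fix a pair $w$ in $\Lambda_2$. By Lemma~\ref{fin:lemma}(1) applied to
inverses, there is a finite set $F'$ of pairs such that for every
$h\in\Gamma_2$ we can write $f^{-1}(hw)=gv'$ with $g\in\Gamma_1$ and
$v'\in F'$. Then $\phi(g)^{-1}hw=f_g(v')$ lies in a finite set, and so does
$\phi(g)^{-1}h$. We have shown that $\phi$ is a coarse equivalence, with
controls independent of $f$. As word metrics are geodesic, it is an
$L$-quasi-isometry with $L$ independent of $f$.

Finally let $g_j\to\xi\in\Lambda_1$. Along any subsequence we can extract a
further one for which $\phi(g_j)\to\xi'\in\Lambda_2$ and $f_{g_j}(v)=w'$ is
constant. Then $f(g_jv)=\phi(g_j)w'$. Applying Lemma~\ref{pair:lemma}(2) to
both sides, we get $f(\xi)=\xi'$. So $f$ is the boundary value of $\phi$.
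\end{pf}

\paragraph{The group of thin homeomorphisms}
Proposition~\ref{qi:prop} and Lemma~\ref{equi:lemma} show that conditions (1)
and (2) of Theorem~\ref{main:teo} are equivalent. In particular, composites
of thin homeomorphisms between limit sets are thin. For an $n$-admissible
$\Gamma$, let $Q$ be the group of thin homeomorphisms of $\Lambda$. We need
three classical results.
\begin{itemize}
\item Newman~\cite{New}: there is $\eta>0$ such that no non-trivial periodic
homeomorphism of $S^m$ has all its orbits of diameter less than $\eta$.
\item Yang~\cite{Yan}: if the group $\matZ_p$ of $p$-adic integers acts
continuously and faithfully on $S^m$, the orbit space has integral
cohomological dimension $m+2$. So its topological dimension is at least
$m+2$.
\item \cite[Chapter VI]{HW}: a compact metric space has dimension at most
$m-1$ if every continuous map from it to $\matR^m$ is a uniform limit of
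continuous maps omitting any prescribed point.
\end{itemize}

\begin{prop}\label{index:prop}
The index of $\Gamma$ in $Q$ is finite.
\end{prop}
\begin{pf}
Let $P$ be the stabilizer in $Q$ of a pair $v$. By
Lemma~\ref{fin:lemma}(1), $Q$ is a finite union of sets $\Gamma qP$. So it
suffices to prove that $P$ is finite.

Take $F\ni v$ in Proposition~\ref{qi:prop}. By Lemma~\ref{equi:lemma}, the
group $P$ is equicontinuous and its elements satisfy~\eqref{unif:eq} with a
common constant. Its closure in ${\rm Homeo}(\Lambda)$ is therefore compact.
By Fatou's lemma the elements of the closure also satisfy~\eqref{unif:eq},
so they are thin. Hence $P$ is compact. The stabilizers in $P$ of the
peripheral spheres are open by (P2), and their intersection is trivial by
Lemma~\ref{pair:lemma}(1). Thus $P$ is profinite.

We claim that $\dim(\Lambda/A)\leqslant m-1$ for every closed subgroup
$A<P$. Let $\Phi:\Lambda\to\matR^m$ be continuous and $A$-invariant.
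Approximate it by a Lipschitz map $\Psi$, and let
$\overline\Psi=\int_A\Psi\circ a\,da$, using the Haar probability measure.
This is an invariant map, no farther from $\Phi$ than $\Psi$ is. By Jensen's
inequality and~\eqref{unif:eq},
\[
\sum_g\big(\diam\overline\Psi(S(g))\big)^m\leqslant
{\rm Lip}(\Psi)^m\int_A\sum_g\big(\diam a(S(g))\big)^m\,da<\infty.
\]
By the Borel--Cantelli principle, $\overline\Psi(\Lambda)$ has measure zero.
So arbitrarily small translates of $\overline\Psi$ omit any given point, and
the claim follows.

Using (P1), identify each $\overline U_i$ with the cone on $T_i$, and extend
the elements of $P$ to $S^m$ by coning. This is a faithful action. It is
jointly continuous on each closed hole, because the stabilizer of the hole
is open. It is then jointly continuous on $S^m$, because of (P2) and the
equicontinuity of $P$ on $\Lambda$.

Suppose that $P$ is infinite. By Newman's theorem, a small enough open
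subgroup is torsion-free. Being a non-trivial profinite group, it contains a
closed subgroup $A\cong\matZ_p$ for some prime $p$. Let $A_i$ be the
stabilizer of $T_i$ in $A$. The space $S^m/A$ is the union of $\Lambda/A$ and
of countably many open sets $U_i/A_i$. Each of these is an open cone on
$T_i/A_i\subset\Lambda/A_i$, so it has dimension at most $m$ by the claim.
All these pieces are $\sigma$-compact, so the countable sum theorem gives
$\dim(S^m/A)\leqslant m$. This contradicts Yang's theorem.
\end{pf}

\section{Main results}\label{main:sec}

\paragraph{Thinness implies commensurability}
We complete the proof of Theorem~\ref{main:teo}. We have already proved the
equivalence of (1) and (2), and the last assertion. If $f$ is thin, then
$f^{-1}Q_2f=Q_1$. So $\Gamma_1$ and $f^{-1}\Gamma_2f$ both have finite index
in $Q_1$, which gives (3).

If (3) holds, the isomorphism $g\mapsto fgf^{-1}$ between finite-index
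subgroups extends, by a choice of coset representatives, to a quasi-isometry
$\Gamma_1\to\Gamma_2$. By the convergence property, $g_j\to\xi$ implies
$fg_jf^{-1}\to f(\xi)$. Hence the boundary value of this quasi-isometry is
$f$, which gives (2).

\paragraph{Geodesic boundary}
We now prove Theorem~\ref{geod:teo}. By Theorem~\ref{main:teo}, a thin
homeomorphism $f$ induces an isomorphism $\alpha:\Gamma_1'\to\Gamma_2'$
between finite-index subgroups of the fundamental groups. Let $W_i$ be
generated by the reflections in the components of $\partial\widetilde N_i$.
It has fundamental domain $\widetilde N_i$, and it is a free product of
groups of order two, one for each peripheral sphere. So
$W_i\rtimes\Gamma_i'$ is a lattice in ${\rm Isom}(\matH^n)$.

The map $f$ induces an $\alpha$-equivariant bijection between peripheral
spheres, so $\alpha$ extends to an isomorphism of these lattices. By
Mostow--Prasad rigidity, $\alpha$ is conjugation by an isometry $\sigma$. Both
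$\sigma$ and $f$ send the attracting fixed point of a loxodromic
$g\in\Gamma_1'$ to that of $\alpha(g)$, so they agree on $\Lambda_1$. Then
$\sigma(\widetilde N_1)=\widetilde N_2$, and $\sigma$ descends to an isometry
between the finite covers $\widetilde N_i/\Gamma_i'$.

Cases (1) and (2) of Corollary~\ref{geod:cor} follow, since the boundary
value of the quasi-isometry and the H\"older map are thin. Case (3) follows
from Lemma~\ref{sbe:lemma} below.

\paragraph{Quasi-isometric rigidity}
We turn to Theorem~\ref{qi:teo}. Every quasi-isometry $\phi$ of $\Gamma$ has
a boundary value $\partial\phi\in Q$. By the convergence property,
equicontinuous subsets of $\Gamma$ are finite, and by
Proposition~\ref{index:prop} the same holds in $Q$. Lemma~\ref{equi:lemma}
thus gives finite sets $K_L\subset Q$ such that
\begin{equation}\label{KL:eq}
\partial\phi\in\phi(1)K_L\qquad\text{for every $L$-quasi-isometry }\phi.
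\end{equation}
If $\partial\phi$ is the identity, then~\eqref{KL:eq} applied to
$x\mapsto\phi(gx)$ gives $\phi(g)^{-1}g\in K_L$ for all $g$. So $\phi$ is at
bounded distance from the identity. Hence ${\rm QIsom}(\Gamma)\cong Q$, and
the first assertion follows.

Let $\theta:G\to\Gamma$ be a quasi-isometry, with a pseudo-inverse $\theta'$
such that $\theta'(1)=1$. The maps $x\mapsto\theta(g\,\theta'(x))$, for
$g\in G$, are $L$-quasi-isometries for a single $L$. Their boundary values
define a homomorphism $\nu:G\to Q$, and $\nu(g)\in\theta(g)K_L$
by~\eqref{KL:eq}. Since $\theta$ is finite-to-one, $\nu$ has finite kernel.
Since $\theta(G)$ is coarsely dense in $\Gamma$, finitely many cosets of
$\nu(G)$ cover $\Gamma$, and hence finitely many cover $Q$. So $\nu(G)$ and
$\Gamma$ both have finite index in $Q$.

\paragraph{Sublinear rigidity}
In general, boundary values of SBEs need not be quasisymmetric
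(see~\cite{Pal}). In our setting we can show directly that they are thin.

\begin{lemma}\label{sbe:lemma}
If $\Gamma_1,\Gamma_2$ are $n$-admissible and cocompact, the boundary value
$f$ of any SBE $\phi:\Gamma_1\to\Gamma_2$ is thin.
\end{lemma}
\begin{pf}
By cocompactness, $|g|$ is comparable with word length, up to an additive
constant. So $|\phi(g)|\geqslant c|g|-C$ for some $c\in(0,1]$, and adjacent
elements $g,g'$ satisfy $d(\phi(g)o,\phi(g')o)=o(|g|)$. The fibre
$\phi^{-1}(h)$ has diameter $o(|h|)$, so it has at most $e^{o(|h|)}$
elements. For $0<\eta<c$ put
\[
r(g)=e^{\eta|g|}\big(e^{-|g|}+e^{-|\phi(g)|}\big).
\]
Both critical exponents are less than $m$, so for small $\eta$ we have
\[
\sum_g r(g)^m\leqslant C\sum_{g\in\Gamma_1}e^{-m(1-\eta)|g|}
+C\sum_{h\in\Gamma_2}e^{o(|h|)-m(1-\eta/c)|h|}<\infty.
\]
Since $(x|y)_o\geqslant d(o,x)-d(x,y)$, adjacent elements satisfy
\[
\varrho(g,g')+\varrho(\phi(g),\phi(g'))\leqslant Cr(g).
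\]

Let $(g_t)$ be a geodesic ray from $1$ in the Cayley graph, converging to
$\xi$. As $r(g)\leqslant Ce^{-(c-\eta)|g|}$, there is $b>0$, independent of
the ray, such that $e^{bt}r(g_t)\to0$. So for infinitely many $t$ we have
$r(g_s)\leqslant e^{-b(s-t)}r(g_t)$ for all $s\geqslant t$. For these $t$,
\[
\varrho(g_t,\xi)+\varrho(\phi(g_t),f(\xi))\leqslant
C\sum_{s\geqslant t}r(g_s)\leqslant C'r(g_t),
\]
with $C'$ independent of $\xi$. Thus each point of the graph of $f$ lies in
infinitely many of the balls with centre $(g,\phi(g))$ and radius $C'r(g)$,
and the Borel--Cantelli principle applies.
\end{pf}

To prove Theorem~\ref{sbe:teo}, let $\theta:G\to\Gamma$ be an SBE with
sublinear inverse $\theta'$. Then $G$ is hyperbolic, and $\theta$ identifies
$\partial G$ with $\Lambda$. An element $g\in G$ acts on $\Lambda$ as the
boundary value of the SBE $x\mapsto\theta(g\,\theta'(x))$, which is thin by
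Lemma~\ref{sbe:lemma}. This defines a homomorphism $\nu:G\to Q$. A
non-elementary hyperbolic group acts on its boundary with finite kernel, and
cocompactly on triples of distinct points. The group $Q$ acts properly
discontinuously on triples, because its finite-index subgroup $\Gamma$ does.
So $\nu$ has finite kernel and $\nu(G)$ has finite index in $Q$.

\section{Examples}\label{ex:sec}

\paragraph{Variable curvature}
We prove Proposition~\ref{var:prop}. The space $X=\widetilde N$ is
CAT$(-1)$, and $\delta$ is its volume entropy. As $\partial N$ is totally
geodesic, the double of $N$ has a $C^2$ metric of curvature $\leqslant-1$. The
universal cover of the double has ideal boundary $S^m$, and $X$ is obtained
from this cover by removing open half-spaces. Seen from a point of its
bounding hypersurface, the ideal boundary of such a half-space is a closed
hemisphere, which gives (P1). The half-spaces form a locally finite family,
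which gives (P2). Their mutual distances are bounded below, while asymptotic
rays approach each other, so the closed holes are disjoint.

If there were finitely many holes, a peripheral sphere would be invariant
under a finite-index subgroup, and so would be the whole limit set. This is
impossible, since finitely many disjoint closed balls do not cover $S^m$.
Finally, the kernel of the action on $\Lambda$ is finite, hence trivial.

\paragraph{A rigid limit set which is not a Schottky set}
We prove Proposition~\ref{cell:prop}, referring to~\cite{Dav} for the facts
on Coxeter groups. Let $\Pi\subset\matH^4$ be the right-angled $120$-cell.
Pairwise adjacent facets of $\Pi$ have a common point, and the adjacency
graph of the facets has no induced $4$-cycle. We use the same letter for a
facet and for its reflection. Let $F_1,F_2$ be adjacent facets and let
$\Gamma$ be generated by all the others. The set $\Gamma\Pi$ is convex, so
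$\Gamma$ is convex cocompact. Let $H<\Gamma$ be generated by the facets other
than $F_1,F_2$ which meet $F_1\cup F_2$. It is a special subgroup, so it is
convex cocompact as well.

With its intrinsic metric, $D=F_1\cup F_2$ is a right-angled polyhedron of
$\matH^3$ made of two dodecahedra, and its faces correspond to the generators
of $H$. If two generators are adjacent, the absence of $4$-cycles shows that
both are adjacent to the same $F_i$, so the corresponding faces of $D$ meet.
Hence $H$ is isomorphic to the reflection group of $D$.

The domain of discontinuity of $\Gamma$ is equivariantly homeomorphic to the
space of outer unit normal vectors of $\Gamma\Pi$. The normal vectors based
on $D$ form a chamber $D'$, obtained from $D$ by thickening $F_1\cap F_2$ to
$(F_1\cap F_2)\times[0,\pi/2]$. There is a homeomorphism $D\to D'$ respecting
the faces. So the holes are the translates of $U=HD'$, they are indexed by
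$\Gamma/H$, and $U$ is $H$-equivariantly homeomorphic to $\matH^3$. In both
$\matH^3$ and $U$, a sequence of chambers converges to a point of
$\partial H$ exactly when the corresponding elements of $H$ do. The
homeomorphism therefore extends to one from the closed ball onto
$\overline U=U\cup\Lambda(H)$. This proves (P1).

The group $H$ acts cocompactly on $\overline{\matH^4}\setminus\Lambda(H)$. So
we can choose representatives $g$ for $\Gamma/H$ such that the points
$g^{-1}o$ accumulate only on $\Lambda\setminus\Lambda(H)$, which misses
$\overline U$. The convergence property on $S^3$ then gives (P2).

For $g\notin H$ we have
$\Lambda(H)\cap g\Lambda(H)=\Lambda(H\cap gHg^{-1})$ by~\cite{SS}. Take $g$
shortest in $HgH$. Then $H\cap gHg^{-1}$ is generated by those generators of
$H$ that commute with every letter of $g$. Some letter $y$ of $g$ is adjacent
to neither $F_1$ nor $F_2$. The facets adjacent to both $y$ and $F_i$ form a
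clique, since there are no $4$-cycles. A union of two cliques without induced
$4$-cycles has no induced cycle of length $\geqslant4$, so it generates a
virtually free group. Hence $\Lambda(H\cap gHg^{-1})$ has dimension at most
$0$, which is (P3). It also follows that $H$ has infinite index, so there are
infinitely many holes. Thus $\Gamma$ is $4$-admissible.

Take a pentagonal face of $\Pi$ which meets $F_1\cap F_2$ in a single vertex.
Its sides lie, in cyclic order, on facets $F_1,F_2,z,y,x$, and
non-consecutive ones among these are not adjacent. So $x,z\in H$ and
$y\notin H$, while $xz$ is loxodromic and commutes with $y$. Therefore the
peripheral spheres of $U$ and $yU$ share at least two points.

Suppose that $\Lambda$ is homeomorphic to a Schottky set. Since $\Lambda$ is
$2$-dimensional and properly contains a $2$-sphere, that Schottky set lies in
$S^3$. By the proof of Lemma~\ref{top:lemma}, the two spheres just found do
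not separate $\Lambda$, so they correspond to the boundaries of two
complementary round balls. Two such boundaries share at most one point, and
this contradiction ends the proof.

In particular, $\Gamma$ is not quasi-isometric to the fundamental group of
any compact hyperbolic manifold with geodesic boundary, and the results
of~\cite{Fri,BKM} do not apply to it. By Theorems~\ref{qi:teo}
and~\ref{sbe:teo}, it is nevertheless rigid under quasi-isometries and under
sublinear biLipschitz equivalences.

\end{document}
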